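\documentclass[oneside]{amsart}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\co}{\colon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A short proof of the minimality of planes in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{52A21, 52A38, 52A40, 53C60}

\keywords{Busemann--Hausdorff area, convexity, ellipticity}

\begin{abstract}
We give a short self-contained proof of the theorem of Burago and Ivanov
that the two-dimensional Busemann--Hausdorff area density of a normed
space $V$ extends to a convex function on $\Lambda^2V$, and that flat
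discs minimize area among all surfaces, orientable or not.
The planar inequality behind the theorem is obtained by evaluating each
of finitely many linear functions at one explicit point of the unit ball
and adding up the values. No mixed volumes are used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of a theorem of
Burago and Ivanov \cite{BI}. Take a flat two-dimensional disc in a normed
space, and measure areas by the Hausdorff measure of the norm. Then no
surface spanning the boundary of the disc has smaller area than the disc.
The main result behind this fact is the convexity of the area density.
We prove it using the Hahn--Banach theorem, the midpoint rule for a
concave function of one variable, and the inequality $s+t\ge2\sqrt{st}$.

We begin with the definitions. Let $V$ be a finite-dimensional normed
space with unit ball $B$, and denote by $|K|$ the Lebesgue measure of a
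set $K\subset\R^2$. The \textit{Busemann--Hausdorff area density} is the
function on simple $2$-vectors given by $A^{bh}(0)=0$ and
\begin{equation}\label{density}
 A^{bh}(v_1\wedge v_2)=\frac{\pi}{|K|},
 \qquad K=\{(x,y)\in\R^2: xv_1+yv_2\in B\},
\end{equation}
for linearly independent $v_1,v_2\in V$. The area $A^{bh}(S)$ of a
Lipschitz surface $S$ is the integral of $A^{bh}(\pd_1S\wedge\pd_2S)$ in
local coordinates. For embedded surfaces this is the two-dimensional
Hausdorff measure \cite{Bu47}. The area of a Lipschitz chain
$\sum c_kS_k$ is $\sum|c_k|A^{bh}(S_k)$, where the nonzero element of
$\Z_2=\Z/2\Z$ has absolute value~$1$. By a \textit{flat disc} we mean a
compact region of an affine $2$-plane bounded by a simple closed
Lipschitz curve.

Busemann \cite{Bu49} proved that his area density is convex in
codimension one, and conjectured that it extends to a convex function on
the exterior power in every dimension. The main theorem of \cite{BI}
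settles the two-dimensional case.

\begin{theorem}[Burago--Ivanov]\label{main}
Let $V$ be a finite-dimensional normed space. Then $A^{bh}$ is the
restriction to simple $2$-vectors of a convex function on $\Lambda^2V$.
\end{theorem}

Minimality of flat discs among chains over $\Z$ or $\R$ follows in the
usual way. By Stokes' formula, the tangent $2$-vectors of two chains with
a common boundary have the same integral, and one applies Jensen's
inequality. The non-orientable case, also due to Burago and Ivanov,
comes out of our proof as well.

\begin{theorem}[Burago--Ivanov]\label{Z2}
Let $D\subset V$ be a flat disc, and let $S$ be a Lipschitz $2$-chain
over $\Z_2$ with $\pd S=\pd D$, for example a compact Lipschitz surface
spanning $\pd D$. Then $A^{bh}(S)\ge A^{bh}(D)$.
\end{theorem}

\begin{remark}
The proof in \cite{BI} approximates $B$ by polyhedra and constructs a
calibrating form for each plane. The difficulty lies in a planar
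inequality \cite[Proposition~2.2]{BI}, which is essentially our
Lemma~\ref{upper}. There it is reduced to the case when the linear
functions involved are the vertices of a polar polygon. The two sides are
then expressed through the area of an auxiliary polygon and a mixed area,
and Minkowski's inequality is applied. Another exposition, also by
reduction to polygons, is given in \cite[Lemma~6.1]{BG}.

Bernig \cite{Be} found a second proof. He writes down a convex function
on $\Lambda^kV$ as a supremum over probability measures on the dual unit
ball. To identify it with $A^{bh}$ for $k=2$, he uses projection bodies,
Minkowski's existence theorem, the injectivity of the cosine transform,
and again Minkowski's inequality.
\end{remark}

\begin{remark}
Our extension \eqref{extension} is Bernig's, written with finite sums,
and the extremal functions in Lemma~\ref{lower} are those of \cite{BI}.
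The contribution of this note is the direct proof of Lemma~\ref{upper}.
It treats an arbitrary symmetric convex body and arbitrary linear
functions in one computation, which replaces both the reductions and the
Brunn--Minkowski theory listed above. The idea behind it is classical:
compare two figures inscribed in the same strip. This appears in
Frobenius's work on mixed areas \cite{Fr} and in Schmidt's proof of the
isoperimetric inequality \cite{Sch}, and our computation is a discrete
adaptation of Schmidt's. No result of these papers is used in the proofs.
\end{remark}

Theorem~\ref{main} is proved in Section~\ref{sec-main} and
Theorem~\ref{Z2} in Section~\ref{sec-Z2}. In Section~\ref{sec-kdim} we
explain why the argument is confined to dimension two.

\section{Proof of Theorem \ref{main}}
\label{sec-main}

\begin{definition}
For $\sigma\in\Lambda^2V$, put
\begin{equation}\label{extension}
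 \Phi(\sigma)=\pi\cdot\sup\sum_{i<j}|(F_i\wedge F_j)(\sigma)|,
\end{equation}
where the supremum is over all finite families $F_1,\dots,F_n\in V^*$
with $\sum\|F_i\|\le1$.
\end{definition}

The function $\Phi$ is a supremum of seminorms, so it is subadditive and
homogeneous. We show that $\Phi=A^{bh}$ on simple $2$-vectors. Since
every $2$-vector is a sum of simple ones, $\Phi$ is then finite
everywhere, and it is the required convex extension.

For a linear function $f$ on $\R^2$ and a convex body $K=-K$, write
$\|f\|_K=\max_Kf$. We identify $2$-forms on $\R^2$ with numbers, so that
$$
 (ax+by)\wedge(a'x+b'y)=ab'-a'b .
$$
Let $\sigma=v_1\wedge v_2\ne0$, and let $K$ be as in \eqref{density}.
Each $F_i\in V^*$ defines a linear function $f_i(x,y)=F_i(xv_1+yv_2)$,
and we have $\|f_i\|_K\le\|F_i\|$ and
$(F_i\wedge F_j)(\sigma)=f_i\wedge f_j$. By the Hahn--Banach theorem,
every linear function $f_i$ on $\R^2$ arises from some $F_i$ with
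$\|F_i\|=\|f_i\|_K$. Hence the identity $\Phi(\sigma)=\pi/|K|$ amounts to
the following fact about the plane.

\begin{proposition}\label{planar}
For every convex body $K=-K$ in $\R^2$,
$$
 \sup\sum_{i<j}|f_i\wedge f_j|=\frac1{|K|},
$$
where the supremum is over all finite families of linear functions with
$\sum\|f_i\|_K\le1$.
\end{proposition}

We bound the supremum from each side in one lemma.

\begin{lemma}\label{lower}
The supremum in Proposition~\ref{planar} is at least $1/|K|$.
\end{lemma}

\begin{proof}
Let $Q=-Q$ be a convex polygon containing $K$. Let $e_1,\dots,e_n$ be the
side vectors along one half of its boundary, in counterclockwise order.
This half runs from $-\frac12\sum e_i$ to $\frac12\sum e_i$, so the
midpoint of the $j$th side is
$$
 m_j=\frac12\Bigl(\sum_{i<j}e_i-\sum_{i>j}e_i\Bigr).
$$
The function $g_j(z)=\det(z,e_j)$ attains its maximum over $Q$ on that
side. The maximum $\det(m_j,e_j)$ is twice the area of the triangle
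formed by the side and the origin. Therefore
$$
 |Q|=\sum_j\|g_j\|_Q=\sum_j\det(m_j,e_j)
 =\sum_{i<j}\det(e_i,e_j)=\sum_{i<j}g_i\wedge g_j .
$$
Since $K\subset Q$, the functions $f_j=g_j/|Q|$ satisfy
$\sum\|f_j\|_K\le1$, and $\sum_{i<j}|f_i\wedge f_j|\ge1/|Q|$.
Now let $|Q|$ tend to $|K|$.
\end{proof}

The opposite bound is the heart of the matter.

\begin{lemma}\label{upper}
For every convex body $K=-K$ in $\R^2$ and all linear functions
$f_1,\dots,f_n$,
$$
 |K|\cdot\sum_{i<j}|f_i\wedge f_j|\le\Bigl(\sum_j\|f_j\|_K\Bigr)^2 .
$$
\end{lemma}

\begin{proof}
Write $f_j=a_jx+b_jy$ and $W=\sum_{i<j}|f_i\wedge f_j|$; we may assume
that $W>0$. Neither side is affected by changing signs of the $f_j$ or by
renumbering them. So we may assume that the vectors $(a_j,b_j)$ lie in
the half-plane $a\ge0$ and are listed counterclockwise. Then
$$
 W=\sum_{i<j}(a_ib_j-a_jb_i).
$$
Let $[-h,h]$ be the projection of $K$ to the $y$-axis. Since $W>0$, some
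$a_j$ is positive. Multiplying all the $f_j$ by one positive constant, we
may assume that $\sum a_j=h$.

Cut $[-h,h]$ into consecutive intervals of lengths $2a_1,\dots,2a_n$.
Their midpoints are
$$
 y_j=\sum_{i<j}a_i-\sum_{i>j}a_i,
 \qquad\text{so that}\qquad
 \sum_jb_jy_j=W .
$$
Let $(\phi(y),y)$ be the rightmost point of $K$ at height $y$. The chord
of $K$ at this height is $[-\phi(-y),\phi(y)]$, hence
$\int_{-h}^h\phi=|K|/2$. The function $\phi$ is concave, so its mean over
an interval is at most its value at the midpoint. Thus
$$
 \sum_j2a_j\phi(y_j)\ge\int_{-h}^h\phi=\frac{|K|}2 .
$$
Now evaluate $f_j$ at the point $(\phi(y_j),y_j)\in K$ and sum over $j$:
$$
 \sum_j\|f_j\|_K\ge\sum_ja_j\phi(y_j)+\sum_jb_jy_j
 \ge\frac{|K|}4+W\ge\sqrt{|K|\,W}. \qedhere
$$
\end{proof}

The two lemmas give Proposition~\ref{planar}, and with it
Theorem~\ref{main}.

\section{Proof of Theorem \ref{Z2}}
\label{sec-Z2}

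After a translation, $D$ lies in a two-dimensional linear subspace
$P\subset V$. Let $\sigma_D\in\Lambda^2P$ be the $2$-vector of a
parallelogram in $P$ with the same area as $D$. We claim that
\begin{equation}\label{projection}
 \int_S|F\wedge G|\ge|(F\wedge G)(\sigma_D)|
 \qquad\text{for all }F,G\in V^*.
\end{equation}
Consider the linear map $T=(F,G)\co V\to\R^2$. If $T|_P$ is singular,
the right-hand side is zero. Otherwise $T(D)$ is a flat disc whose area
is the right-hand side, and the curve $T(\pd D)$ winds once around every
interior point $z$ of $T(D)$. This curve is therefore not a boundary
modulo~$2$ in $\R^2\setminus\{z\}$. But it bounds $T\circ S$, so the
image of $T\circ S$ contains $z$. By the area formula, the left-hand side
of \eqref{projection} is at least the measure of this image. Since
$T(\pd D)$ has measure zero, the claim follows.

Now let $F_1,\dots,F_n\in V^*$ satisfy $\sum\|F_i\|\le1$. Since
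$A^{bh}=\Phi$ on simple $2$-vectors, \eqref{extension} and
\eqref{projection} give
$$
 A^{bh}(S)\ge\pi\sum_{i<j}\int_S|F_i\wedge F_j|
 \ge\pi\sum_{i<j}|(F_i\wedge F_j)(\sigma_D)| .
$$
The supremum of the last expression over all such families is
$\Phi(\sigma_D)=A^{bh}(D)$. This proves Theorem~\ref{Z2}.

\section{Remarks on the higher-dimensional case}
\label{sec-kdim}

With $k$-fold exterior products, formula \eqref{extension} defines a
convex function on $\Lambda^kV$ for every $k$, and the Hahn--Banach step
is unchanged. Up to normalization, one obtains the volume introduced in
\cite{Be}. It is Proposition~\ref{planar} that is special to the plane.
Indeed, for a convex body $K=-K$ in $\R^3$ put
$$
 c(K)=\vol(K)\cdot\sup\sum_{i<j<l}|f_i\wedge f_j\wedge f_l|,
$$
the supremum again being over families with $\sum\max_Kf_i\le1$. To
recover the Busemann--Hausdorff density, one would need $c(K)$ to be
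independent of $K$.

For the cube $K=[-1,1]^3$, write $f_i=(f_i^1,f_i^2,f_i^3)$ and
$s_r=\sum_i|f_i^r|$. The constraint reads $s_1+s_2+s_3\le1$. Expanding
the determinants bounds their sum by $s_1s_2s_3\le1/27$, so
$c(K)\le8/27$.

For the octahedron $K=\{|x|+|y|+|z|\le1\}$, of volume $4/3$, take the
four functions $\frac14(x\pm y\pm z)$. Each of the four determinants has
absolute value $1/16$, so $c(K)\ge1/3>8/27$. Thus the method does not
decide Busemann's conjecture for $k\ge3$.

\begin{thebibliography}{9}

\bibitem{BG}
F.~Balacheff and T.~Gil Moreno de Mora,
\textit{Isosystolic inequalities on two-dimensional Finsler tori},
arXiv:2201.05010.

\bibitem{Be}
A.~Bernig,
\textit{Centroid bodies and the convexity of area functionals},
J. Differential Geom. \textbf{98} (2014), 357--373.

\bibitem{BI}
D.~Burago and S.~Ivanov,
\textit{Minimality of planes in normed spaces},
Geom. Funct. Anal. \textbf{22} (2012), 627--638; arXiv:1204.1543.

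\bibitem{Bu47}
H.~Busemann,
\textit{Intrinsic area},
Ann. of Math. (2) \textbf{48} (1947), 234--267.

\bibitem{Bu49}
H.~Busemann,
\textit{A theorem on convex bodies of the Brunn--Minkowski type},
Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 27--31.

\bibitem{Fr}
G.~Frobenius,
\textit{\"Uber den gemischten Fl\"acheninhalt zweier Ovale},
Sitzungsber. Preuss. Akad. Wiss. Berlin (1915), 387--404.

\bibitem{Sch}
E.~Schmidt,
\textit{\"Uber das isoperimetrische Problem im Raum von $n$ Dimensionen},
Math. Z. \textbf{44} (1939), 689--788.

\end{thebibliography}

\end{document}
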